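# The Practical Norm Test: Convergence and Optimal Complexity of Adaptive Sampling Gradient and SQP Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive sampling methods are analyzed under a norm condition that involves the true gradient and the true variance. They are implemented with a test that replaces both by estimates from the current sample. This paper proves convergence and complexity guarantees for the implemented test, for gradient, proximal gradient and inexact sequential quadratic programming (SQP) methods. Under a tail condition that covers bounded and Gaussian noise, the sample size rule in common use attains the deterministic iteration complexity $\mathcal O(\epsilon^{-2})$. Without a tail condition it can diverge. If steps that fail the test are discarded, bounded variance suffices, and the SQP merit parameter stays bounded away from zero almost surely. A variant that carries unused tolerance forward attains the optimal sample complexity $\mathcal O(\epsilon^{-4})$ without knowing the variance or $\epsilon$. For plain doubling of the sample size and noise with $q\ge2$ moments, the exact exponent is $\max\{4,3q/(q-1)\}$. The main tool is an inequality that bounds the error of a sample mean by its sample variance on an arbitrary data-dependent event.

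## 1 Introduction

We study adaptive sampling methods for minimizing an expectation $f(x)=\mathbb E[F(x,\xi)]$, either with a convex regularizer or subject to deterministic nonlinear equality constraints. These methods enlarge the sample as the iterates improve, which lets them keep the step sizes of deterministic algorithms. They are used in machine learning [9, 14, 19], risk-averse design [3] and constrained optimization [5, 8].

Their theory rests on the *norm condition* of Carter [11] and Byrd, Chin, Nocedal and Wu [9]. If $v(x)$ is the variance of one sampled gradient, the sample size $N_k$ must satisfy
$$
v(x_k)/N_k\le\theta^2\|\nabla f(x_k)\|^2. \tag{1.1}
$$
Neither side is known. Implementations use the *practical norm test*
$$
V_k/N_k\le\theta^2\|\bar g_k\|^2, \tag{1.2}
$$
where $\bar g_k$ and $V_k$ are the sample mean and sample variance. The same split between theory and implementation appears in [3, 7, 8, 22], and Lau, Liu and Kolar [19] state it explicitly. For equality constraints, Berahas, Bollapragada and Zhou [5] prove convergence of an SQP method under three conditions involving exact quantities. Their practical method, PAIS-SQP, enforces none of the three.

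The difficulty is that (1.2) can pass for a long time while (1.1) fails, both sides of (1.2) are correlated with the step, and nothing else forces the sample to grow. Analyses based on probabilistic models [12] require an accurate gradient with a fixed probability at every iteration, which (1.2) does not provide. Sample variances are treated rigorously in the trust-region method of [21], but there the tolerance is fixed before sampling and the sample size has a prescribed, growing lower bound; see [15] for recent complexity results on such methods. To our knowledge, there is no convergence proof for a method driven by (1.2) alone.

### 1.1 Contributions

We show that the practical test implies the norm condition *summed over the run*, up to an additive constant that does not depend on the length of the run. For $\theta$ below an explicit threshold, this has the following consequences.

1. **The standard rule converges.** Under a mild tail condition, the usual update based on (1.2) gives almost sure convergence to stationarity and $\mathcal O(\epsilon^{-2})$ expected iterations (Theorem 4.5 and Corollary 4.6). This covers PAIS-SQP with one computable residual check added. The convex and linear rates of the gradient method also survive (Theorem 4.10).
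2. **Bounded variance suffices if failed steps are discarded.** For SQP, no assumption on the merit parameter is needed. We prove that its reciprocal has a square-integrable supremum (Theorem 4.5).
3. **A practical test can be optimal.** One rule needs $\mathcal O(\epsilon^{-2})$ iterations and $\mathcal O(\epsilon^{-4})$ sampled gradients (Theorem 4.8), which matches the lower bound of [1].
4. **The restrictions are real.** The standard rule can diverge under sub-Gaussian noise. The test can fail for every $\theta>1$. Plain doubling needs four moments to reach the exponent $4$ (Section 5).

### 1.2 Notation

The Euclidean norm is $\|\cdot\|$, and $\|X\|_{L^2}=(\mathbb E\|X\|^2)^{1/2}$. We write $t_+=\max\{t,0\}$ and $a\wedge b=\min\{a,b\}$. At the iterate $x_k$, the objective value, gradient, constraint value and Jacobian are $f_k$, $g_k$, $c_k$ and $J_k$. The symbols $\mathbb E_k$ and $\mathbb P_k$ condition on everything that precedes the $k$th sample. The letter $C$ denotes deterministic constants that are independent of $k$ and $\epsilon$ and may change from line to line.

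### 1.3 Organization

Section 2 gives the problems and assumptions, and Section 3 the algorithms. Section 4 contains the convergence and complexity analysis. Section 5 gives three negative results, and Section 6 lists open questions.

## 2 Problem Statement

With $f(x)=\mathbb E[F(x,\xi)]$, we treat the two problems
$$
\min_{x\in\mathbb R^n}\ f(x)+h(x), \tag{2.1}
$$
$$
\min_{x\in\mathbb R^n}\ f(x)\quad\text{s.t.}\quad c(x)=0, \tag{2.2}
$$
where $c:\mathbb R^n\to\mathbb R^m$, $m\le n$, has Jacobian $J$. Neither $f$ nor $c$ need be convex. Define the noise and its variance by
$$
z(x,\xi)=\nabla F(x,\xi)-\nabla f(x),\qquad v(x)=\mathbb E\|z(x,\xi)\|^2 .
$$

**Assumption 2.1.** The gradient $\nabla f$ is $L$-Lipschitz and $\mathbb E[z(x,\xi)]=0$. For (2.1), $h$ is proper, closed and convex, and $\Phi_0:=(f+h)(x_0)-\inf(f+h)<\infty$. For (2.2), $f$ is bounded below and, for some $\Gamma>0$ and all $x,x',d$,
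$$
\|(J(x)-J(x'))d\|_1\le\Gamma\|x-x'\|\|d\|.
$$

**Assumption 2.2.** The Borel set $\mathcal X$ contains $x_0$, and $v(x)\le\sigma^2$ on $\mathcal X$. For (2.2), $f$, $\nabla f$, $c$ and $J$ are bounded on $\mathcal X$, and the singular values of $J$ are bounded away from zero there.

**Remark 2.3.** The algorithms do not use $\mathcal X$ or $\sigma$. Our bounds hold up to the exit time
$$
T=\inf\{k:x_k\notin\mathcal X\},
$$
without conditioning on any event. It is customary to assume that $T=\infty$, as in [5, 6]. For (2.1) with globally bounded variance, one takes $\mathcal X=\mathbb R^n$.

Only one of our three sampling rules needs the next assumption.

**Assumption 2.4.** There are $M>0$ and $\lambda\in[0,1)$ such that, for all $x\in\mathcal X$,
$$
\mathbb E\big[(\|z(x,\xi)\|^2-M^2)_+\big]\le\tfrac\lambda2\,v(x).
$$

**Remark 2.5.** Bounded noise satisfies this with $\lambda=0$. Examples are logistic regression and any continuously differentiable finite sum on a bounded set. If $\mathbb E\|z\|^4\le Cv(x)^2$, as for Gaussian noise, it holds for every $\lambda>0$ with $M$ large, because $(t-M^2)_+\le t^2/(4M^2)$. It also holds for every $\lambda>0$ when the law of the noise does not depend on $x$. The algorithms do not use $M$.

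For a step size $\alpha\in(0,2/L)$, we measure stationarity in (2.1) and (2.2), respectively, by
$$
\chi(x)=\alpha^{-2}\|x-\operatorname{prox}_{\alpha h}(x-\alpha\nabla f(x))\|^2,
\qquad
\chi(x)=\min_y\|\nabla f(x)+J(x)^Ty\|^2+\|c(x)\|_1 .
$$
The first is $\|\nabla f(x)\|^2$ when $h=0$. With $\chi_k=\chi(x_k)$ and $\epsilon\in(0,\frac12)$, the iteration and sample complexities are
$$
T_\epsilon=T\wedge\inf\{k:\chi_k\le\epsilon^2\},\qquad W_\epsilon=\sum_{k<T_\epsilon}N_k .
$$
For (2.2), this asks for stationarity error $\epsilon$ and feasibility error $\epsilon^2$, as in [5].

## 3 A General Algorithmic Framework

Iteration $k$ draws $N_k\ge2$ fresh independent samples $\xi_i$ and forms
$$
\bar g_k=\frac1{N_k}\sum_i\nabla F(x_k,\xi_i),\qquad
V_k=\frac1{N_k-1}\sum_i\|\nabla F(x_k,\xi_i)-\bar g_k\|^2,\qquad
s_k^2=\frac{V_k}{N_k}.
$$
From $\bar g_k$ it computes a trial point $\hat x_k$ and a predicted progress $\Delta_k\ge0$. The practical test is
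$$
s_k^2\le\theta^2\Delta_k. \tag{3.1}
$$

### 3.1 Step Computation

For (2.1) we use the **proximal gradient step**, as in [3, 22]:
$$
\hat x_k=\operatorname{prox}_{\alpha h}(x_k-\alpha\bar g_k),\qquad \Delta_k=\alpha^{-2}\|\hat x_k-x_k\|^2 .
$$
When $h=0$, (3.1) is (1.2).

For (2.2) we use the **SQP step** of [5], which builds on [6, 10]. Let $H_k$ be symmetric, with $\|H_k\|\le\kappa_H$ and $u^TH_ku\ge\zeta\|u\|^2$ whenever $J_ku=0$, where $\zeta>0$. The parameters are $\tau_{-1},\omega_b>0$, $\omega_1,\omega_2,\eta,\epsilon_\tau\in(0,1)$, $\epsilon_d\in(0,\zeta]$ and $0<\nu\le\min\{1,2(1-\eta)\}$. The pair $(d_k,y_k)$ solves
$$
H_kd_k+J_k^Ty_k=-\bar g_k+\rho_k,\qquad J_kd_k=-c_k+r_k \tag{3.2}
$$
with residuals $(\rho_k,r_k)$. Define
$$
Q_k=\max\{d_k^TH_kd_k,\ \epsilon_d\|d_k\|^2\},\qquad
\Delta l_k(\tau)=-\tau\bar g_k^Td_k+\|c_k\|_1-\|r_k\|_1 .
$$
The linear solver may stop in either of two cases, each of which sets a trial merit parameter $\hat\tau_k$.

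- **(a)** $\Delta l_k(\tau_{k-1})\ge\omega_1(\tau_{k-1}Q_k+\|c_k\|_1)$ and $\|\rho_k\|\le\omega_b(\|d_k\|+\|c_k\|_1)$. Then $\hat\tau_k=\tau_{k-1}$.
- **(b)** $c_k\ne0$, $\|r_k\|_1\le(1-\omega_1)\omega_2\|c_k\|_1$ and $\|\rho_k\|\le\omega_b\|c_k\|_1$. Then, with division by zero giving $\infty$,
$$
\hat\tau_k=\min\left\{\tau_{k-1},\ \frac{(1-\epsilon_\tau)(1-\omega_1)(1-\omega_2)\|c_k\|_1}{(\bar g_k^Td_k+Q_k)_+}\right\}. \tag{3.3}
$$

The exact solution satisfies (b) if $c_k\neq0$. If $c_k=0$, it satisfies (a), since then $\Delta l_k(\tau)=\tau Q_k$. So the step is well defined for $k<T$.

Set $\Delta_k=\Delta l_k(\hat\tau_k)$. In both cases,
$$
\Delta_k\ge\omega_1\big(\hat\tau_k\epsilon_d\|d_k\|^2+\|c_k\|_1\big). \tag{3.4}
$$
Indeed, in case (b), (3.3) and the bound on $r_k$ give $\Delta_k\ge\hat\tau_kQ_k+\omega_1\|c_k\|_1$. Finally, $\hat x_k=x_k+\alpha_kd_k$, where
$$
\nu\min\{1,t_k\}\le\alpha_k\le\min\{1,2(1-\eta)t_k\},\qquad t_k=\frac{\Delta_k}{(\hat\tau_kL+\Gamma)\|d_k\|^2}, \tag{3.5}
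$$
and $t_k=\infty$ if $d_k=0$.

### 3.2 Sample Size Selection

Let $I_k=1$ if the trial step is accepted and $I_k=0$ otherwise. We consider three rules.

**Standard rule** [5, 9, 19]. Always accept, and set
$$
N_{k+1}=\max\big\{N_k,\ \lceil V_k/(\theta^2\Delta_k)\rceil\big\}.
$$
Here $0/0=0$. In the degenerate case $V_k>0=\Delta_k$, the infinite sample size is read as a request for exact gradients, with $V=s=0$ from then on.

**Doubling rule.** If (3.1) holds, accept and set $N_{k+1}=N_k$. Otherwise reject and set $N_{k+1}=2N_k$.

**Credit rule.** Let $N_k=(R_k+2)^2$, where $R_k$ counts the rejections before iteration $k$. Starting from $B_0=0$, accept if and only if $s_k^2\le\theta^2\Delta_k+B_k/2$, and set
$$
B_{k+1}=B_k+I_k(\theta^2\Delta_k-s_k^2).
$$

> **Algorithm 1.** For $k=0,1,2,\dots$:
> 1. Draw $N_k$ samples and compute $\bar g_k$ and $s_k$.
> 2. Compute $\hat x_k$ and $\Delta_k$, and also $\hat\tau_k$ for SQP.
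> 3. Determine $I_k$ and $N_{k+1}$ by the chosen rule.
> 4. If $I_k=1$, set $x_{k+1}=\hat x_k$ and $\tau_k=\hat\tau_k$. Otherwise set $x_{k+1}=x_k$ and $\tau_k=\tau_{k-1}$.

**Remark 3.1.** Three features of Algorithm 1 deserve comment.

- **Relation to PAIS-SQP.** With known Lipschitz constants, [5, Algorithm 2] is an instance of the standard rule once the bound on $\rho_k$ in (a) is added. Some such bound is necessary, since otherwise $d_k=0$ is admissible at every feasible point. The step sizes of [5] satisfy (3.5).
- **Doubling.** Testing before stepping is also the idea of [14], where the sample is enlarged until the test passes. Here a failed sample is discarded.
- **Credit.** The quantity $B_k\ge0$ is the tolerance left unused by earlier steps. It absorbs isolated outliers, which would otherwise raise the sample size permanently.

The doubling and credit rules both accept whenever (3.1) holds. On every run they satisfy
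$$
\sum_{j<k}I_js_j^2\le\theta^2\sum_{j<k}I_j\Delta_j\quad\text{for all }k,\qquad\qquad \sum_j\frac{1-I_j}{N_j}\le1. \tag{3.6}
$$

## 4 Theoretical Analysis

Let $e_k=\bar g_k-g_k$, and define the accumulated error and accumulated progress by
$$
Z_k=\Big(\sum_{j<k}I_j\|e_j\|^2\Big)^{1/2},\qquad D_k=\Big(\sum_{j<k}I_j\Delta_j\Big)^{1/2}.
$$
Section 4.1 bounds $Z$ by $D$ using only the sampling rule. Section 4.2 bounds $D$ by $Z$ using only the step. Section 4.3 combines the two, in the manner of the small-gain theorem of control theory [23].

Assumptions 2.1 and 2.2 hold throughout this section, and Assumption 2.4 holds whenever the standard rule is used. Put
$$
(\vartheta,b)=\begin{cases}\big(\theta/\sqrt{1-\lambda},\ M/\sqrt{1-\lambda}\,\big)&\text{for the standard rule,}\\ \big(\theta,\ \tfrac92\sigma\big)&\text{for the doubling and credit rules.}\end{cases}
$$

### 4.1 From the Practical Test to the Norm Condition

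The statistic $s_k^2$ is an unbiased estimate of $\mathbb E_k\|e_k\|^2$. This identity is lost when we restrict to samples that pass a test, since the test favors small $s_k$ and large $\bar g_k$. The first lemma bounds the loss by the probability of failing, whatever the test may be.

**Lemma 4.1.** *Let $z_1,\dots,z_N$, $N\ge2$, be i.i.d. vectors with mean zero and $\mathbb E\|z_1\|^2=v<\infty$. Let $\bar z$ be their mean and $s^2=\frac1{N(N-1)}\sum_i\|z_i-\bar z\|^2$. For every event $\mathcal A$,*
$$
\|\bar z\,\mathbf 1_{\mathcal A}\|_{L^2}\le\|s\,\mathbf 1_{\mathcal A}\|_{L^2}+\frac92\sqrt{\frac{v\,\mathbb P(\mathcal A^c)}{N}} .
$$

*Proof.* Let $p=\mathbb P(\mathcal A^c)$, $a=\|s\mathbf 1_{\mathcal A}\|_{L^2}$ and $\beta=\|s\|_{L^2}\sqrt p=\sqrt{vp/N}$.

Split the indices uniformly at random, independently of the sample and of $\mathcal A$, into sets of sizes $m_1=\lfloor N/2\rfloor$ and $m_2=\lceil N/2\rceil$. Let $u_1,u_2$ be the means over the two sets. They are independent and have mean zero. We average over the split, as in Hoeffding's treatment of U-statistics [17]:
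$$
\mathbb E_{\rm split}[u_1^Tu_2]=\frac{\sum_{i\ne j}z_i^Tz_j}{N(N-1)}=\|\bar z\|^2-s^2,
\qquad
\mathbb E_{\rm split}\|u_1-u_2\|^2=\gamma s^2, \tag{4.1}
$$
where $\gamma=N^2/(m_1m_2)\le\frac92$. The second identity follows from $u_1-u_2=\frac N{m_2}(u_1-\bar z)$ and the without-replacement variance $\mathbb E_{\rm split}\|u_1-\bar z\|^2=\frac{m_2}{m_1}s^2$.

Put $w=u_2-u_1$. By (4.1) and the Cauchy–Schwarz inequality,
$$
\|w\mathbf 1_{\mathcal A}\|_{L^2}=\sqrt\gamma\,a,\qquad \mathbb E\|w\mathbf 1_{\mathcal A^c}\|\le\|w\|_{L^2}\sqrt p=\sqrt\gamma\,\beta .
$$
Since $u_1=-\mathbb E[w\mid u_1]$, Jensen's inequality gives
$$
\|u_1\|_{L^2}\sqrt p\le\sqrt\gamma\,\beta,\qquad \mathbb E\|u_1\|\le\sqrt\gamma\,(a+\beta).
$$
Since $u_2=\mathbb E[w\mid u_2]$, we can write $u_2=u'+u''$ with $u'=\mathbb E[w\mathbf 1_{\mathcal A}\mid u_2]$ and $u''=\mathbb E[w\mathbf 1_{\mathcal A^c}\mid u_2]$. Both are independent of $u_1$, and
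$$
\|u'\|_{L^2}\le\sqrt\gamma\,a,\qquad \mathbb E\|u''\|\le\sqrt\gamma\,\beta .
$$
Using (4.1), $\mathbb E[u_1^Tu_2]=0$ and independence,
$$
\begin{aligned}
\mathbb E\big[(\|\bar z\|^2-s^2)\mathbf 1_{\mathcal A}\big]
&=-\mathbb E[u_1^Tu_2\mathbf 1_{\mathcal A^c}]
\le\mathbb E\big[\|u_1\|\|u'\|\mathbf 1_{\mathcal A^c}\big]+\mathbb E\big[\|u_1\|\|u''\|\big]\\
&\le\|u_1\|_{L^2}\|u'\|_{L^2}\sqrt p+\mathbb E\|u_1\|\,\mathbb E\|u''\|
\le2\gamma a\beta+\gamma\beta^2 .
\end{aligned}
$$
As $\gamma\ge1$, it follows that $\mathbb E[\|\bar z\|^2\mathbf 1_{\mathcal A}]\le(a+\gamma\beta)^2$. ∎

The next lemma is the summed norm condition.

**Lemma 4.2.** *For each of the three rules and every $K\in\mathbb N$,*
$$
\|Z_{K\wedge T}\|_{L^2}\le\vartheta\,\|D_{K\wedge T}\|_{L^2}+b .
$$

*Proof.* For the doubling and credit rules, apply Lemma 4.1 conditionally with $\mathcal A=\{I_k=1\}$. On $\{k<T\}$,
$$
\big(\mathbb E_k[I_k\|e_k\|^2]\big)^{1/2}\le\big(\mathbb E_k[I_ks_k^2]\big)^{1/2}+\tfrac92\sigma\big(\mathbb E_k[1-I_k]/N_k\big)^{1/2}. \tag{4.2}
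$$
Take the $L^2$ norm jointly over outcomes and indices $k<K\wedge T$. Minkowski's inequality and (3.6) give the claim.

For the standard rule, $V_k/N_{k+1}\le\theta^2\Delta_k$ and $N_{k+1}\ge N_k$. Hence
$$
s_k^2=\frac{V_k}{N_{k+1}}+V_k\Big(\frac1{N_k}-\frac1{N_{k+1}}\Big)
\le\theta^2\Delta_k+2M^2\Big(\frac1{N_k}-\frac1{N_{k+1}}\Big)+\frac{(V_k-2M^2)_+}{N_k}.
$$
Since $V_k\le\frac2{N_k}\sum_i\|z(x_k,\xi_i)\|^2$, Assumption 2.4 gives $\mathbb E_k(V_k-2M^2)_+\le\lambda v(x_k)$. Also $\mathbb E_ks_k^2=\mathbb E_k\|e_k\|^2=v(x_k)/N_k$. Taking expectations and rearranging, we obtain on $\{k<T\}$
$$
\mathbb E_k\|e_k\|^2\le\vartheta^2\,\mathbb E_k\Delta_k+2b^2\,\mathbb E_k\Big[\frac1{N_k}-\frac1{N_{k+1}}\Big]. \tag{4.3}
$$
The last term telescopes, and $N_0\ge2$. Thus $\mathbb EZ_{K\wedge T}^2\le\vartheta^2\mathbb ED_{K\wedge T}^2+b^2$. ∎

### 4.2 Stability of the Steps

We call a step *stable with gain $\Lambda$* if there are constants $A$ and $\kappa$ such that, on every run and for all finite $k$,
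$$
D_k\le A+\Lambda Z_k\qquad(k\le T), \tag{S1}
$$
$$
\sum_{j<k}I_j\chi_j\le\kappa(A+Z_k)^2\qquad(k\le T), \tag{S2}
$$
$$
\|e_k\|\le\tfrac12\min\{1,\sqrt{\chi_k}\}\ \Longrightarrow\ \Delta_k\ge\frac{\chi_k}{\kappa(1+Z_k)}\qquad(k<T). \tag{S3}
$$
These are deterministic properties, and we prove them for arbitrary errors $e_k$.

**Lemma 4.3.** *The proximal gradient step is stable with $\Lambda=(1-\alpha L/2)^{-1}$, $A^2=\Lambda\Phi_0/\alpha$ and $\kappa=(1+\Lambda)^2$. Moreover, $\Delta_k\ge\chi_k/4$ whenever $\|e_k\|\le\frac12\sqrt{\chi_k}$.*

*Proof.* Let $G=(x_k-\hat x_k)/\alpha$, so that $G-\bar g_k\in\partial h(\hat x_k)$. Convexity of $h$ and smoothness of $f$ give
$$
(f+h)(\hat x_k)\le(f+h)(x_k)-\alpha\Delta_k/\Lambda+\alpha\|e_k\|\sqrt{\Delta_k}. \tag{4.4}
$$
Summing over accepted steps yields $D_k^2\le A^2+\Lambda Z_kD_k$, which implies (S1). The proximal map is nonexpansive, so $\sqrt{\chi_k}\le\sqrt{\Delta_k}+\|e_k\|$. This proves the last claim, and hence (S3) because $\kappa\ge4$. It also bounds the sum in (S2) by $(D_k+Z_k)^2\le\kappa(A+Z_k)^2$. ∎

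For SQP, a large error can push the merit parameter down permanently. We show that the cost is only linear in $Z_k$, so that it affects $A$ and leaves the gain unchanged.

**Lemma 4.4.** *Let $P=\tau_{-1}L+\Gamma$ and $\underline\alpha=\nu\min\{1/\tau_{-1},\,\omega_1\epsilon_d/P\}$. The SQP step is stable with*
$$
\Lambda^2=\frac{2\tau_{-1}}{\eta^2\underline\alpha P}.
$$
*Moreover, $1/\tau_k\le C(1+Z_{k+1})$ for all $k<T$.*

*Proof.* *(Merit parameter.)* We follow the deterministic argument of [6, 10] and track the dependence on $e_k$. Let $k<T$ be in case (b). The matrix in (3.2) has a uniformly bounded inverse, and $g_k,c_k,\rho_k,r_k$ are bounded. So $\|d_k\|+\|y_k\|\le C(1+\|e_k\|)$. By (3.2),
$$
\bar g_k^Td_k+d_k^TH_kd_k=\rho_k^Td_k+y_k^T(c_k-r_k)\le C(1+\|e_k\|)\|c_k\|_1 .
$$
Let $d_k^\perp$ be the component of $d_k$ in the range of $J_k^T$. Then $\|d_k^\perp\|\le C\|c_k-r_k\|\le C\|c_k\|_1$. Since $\epsilon_d\le\zeta$,
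$$
\epsilon_d\|d_k\|^2-d_k^TH_kd_k\le(\epsilon_d+3\kappa_H)\|d_k\|\|d_k^\perp\|\le C(1+\|e_k\|)\|c_k\|_1 .
$$
By (3.3), $1/\hat\tau_k\le\max\{1/\tau_{k-1},\,C(1+\|e_k\|)\}$, and this is trivial in case (a). Only accepted steps change $\tau_k$, so for $k<T$,
$$
1/\tau_k\le C(1+Z_{k+1}),\qquad 1/\hat\tau_k\le C(1+Z_k+\|e_k\|). \tag{4.5}
$$

*(One step.)* Let $k<T$ be accepted, and put $P_k=\tau_kL+\Gamma$. By (3.5), $\alpha_k\le1$ and $\alpha_kP_k\|d_k\|^2\le2(1-\eta)\Delta_k$. With Assumption 2.1, this gives
$$
\begin{aligned}
\tau_k(f_{k+1}-f_k)+\|c_{k+1}\|_1-\|c_k\|_1
&\le-\alpha_k\Delta_k-\alpha_k\tau_ke_k^Td_k+\tfrac12P_k\alpha_k^2\|d_k\|^2\\
&\le-\eta\alpha_k\Delta_k+\tau_k\|e_k\|\sqrt{2\alpha_k\Delta_k/P_k}\\
&\le-\tfrac\eta2\alpha_k\Delta_k+\frac{\tau_k^2\|e_k\|^2}{\eta P_k}.
\end{aligned}
$$
By (3.4) and (3.5), $\alpha_k\ge\underline\alpha\tau_k$. Dividing by $\tau_k$,
$$
\frac{\eta\underline\alpha}2I_k\Delta_k\le f_k-f_{k+1}+\frac{\|c_k\|_1-\|c_{k+1}\|_1}{\tau_k}+\frac{\tau_k}{\eta P_k}I_k\|e_k\|^2. \tag{4.6}
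$$
For a rejected step, both sides of (4.6) vanish.

*(Summation.)* Suppose $w_j>0$ is nondecreasing, $0\le u_j\le\bar u$ for $j<k$, and $u_k\ge0$. Summation by parts gives
$$
\sum_{j<k}w_j(u_j-u_{j+1})\le\bar u\,w_{k-1}.
$$
Sum (4.6), and apply this with $u_j=\|c_j\|_1$ and $w_j=1/\tau_j$. Using (4.5) and $\tau_j/P_j\le\tau_{-1}/P$, we get
$$
D_k^2\le C(1+Z_k)+\Lambda^2Z_k^2\qquad(k\le T).
$$
This is (S1) for $A$ large enough.

Now divide (4.6) by $\tau_k$ before summing. Apply summation by parts to $f_j-\inf f$ with weights $1/\tau_j$, and to $\|c_j\|_1$ with weights $1/\tau_j^2$. For $k\le T$,
$$
\sum_{j<k}I_j\frac{\Delta_j}{\tau_j}\le C\Big(\frac1{\tau_{k-1}}+\frac1{\tau_{k-1}^2}+\frac{Z_k^2}{\Gamma}\Big)\le C(1+Z_k)^2. \tag{4.7}
$$

*(Stationarity.)* We have $g_k+J_k^Ty_k=\rho_k-H_kd_k-e_k$. The bounds on $\rho_k$, the boundedness of $c_k$ and (3.4) give
$$
\sqrt{\chi_k}\le\|e_k\|+C\big(\|d_k\|^2+\|c_k\|_1\big)^{1/2}\le\|e_k\|+C\sqrt{\Delta_k/\hat\tau_k}.
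$$
Together with (4.7), this gives (S2). Together with (4.5), it gives (S3). ∎

In both lemmas, $\Lambda$ is computable from the inputs of the algorithm. It does not depend on $\mathcal X$ or on the noise.

### 4.3 Convergence and Iteration Complexity

Combining the two bounds gives the main convergence result.

**Theorem 4.5.** *Run Algorithm 1 with either step and any of the three rules, and suppose that $\vartheta\Lambda<1$. Then*
$$
\|Z_T\|_{L^2}\le\bar Z:=\frac{\vartheta A+b}{1-\vartheta\Lambda},
\qquad
\mathbb E\Big[\sum_{k<T}I_k\chi_k\Big]\le\kappa(A+\bar Z)^2 .
$$
*Almost surely on $\{T=\infty\}$, $\chi_k\to0$. For the SQP step, $\mathbb E[\sup_{k<T}\tau_k^{-2}]<\infty$.*

*Proof.* Lemma 4.2 and (S1) give
$$
\|Z_{K\wedge T}\|_{L^2}\le\vartheta A+\vartheta\Lambda\|Z_{K\wedge T}\|_{L^2}+b .
$$
The norm is finite, since $\mathbb EZ^2_{K\wedge T}\le K\sigma^2$. Rearrange and let $K\to\infty$. The other two expectation bounds follow from (S2) and Lemma 4.4.

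Now work on $\{T=\infty\}$. If infinitely many steps are accepted, then $\chi_k\to0$, because $\sum_kI_k\chi_k<\infty$ and a rejection leaves $\chi_k$ unchanged.

Otherwise, the rule is doubling or credit, and $x_k$ and $Z_k$ are eventually constant. By (3.6), $\sum_k1/N_k<\infty$, so $\sum_k\mathbb E_k[\|e_k\|^2+s_k^2]<\infty$. A nonnegative adapted series converges almost surely wherever its series of conditional means does. Hence $e_k\to0$ and $s_k\to0$. If the final value of $\chi_k$ were positive, (S3) would make (3.1) hold for large $k$, and another step would be accepted. So the final value is zero. ∎

The iteration complexity follows directly.

**Corollary 4.6.** *Under the conditions of Theorem 4.5, the expected number of accepted iterations $k<T$ with $\chi_k>\epsilon^2$ is at most $\kappa(A+\bar Z)^2\epsilon^{-2}$. For the standard rule, this also bounds $\mathbb E[T_\epsilon]$.*

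Because $\Lambda$ does not depend on $\mathcal X$, the set $\mathcal X$ can be removed from the convergence statement.

**Corollary 4.7.** *Suppose only that Assumption 2.1 holds and that $v$ is bounded on bounded sets. Run the SQP step with the doubling or credit rule and $\theta\Lambda<1$. Almost surely, at least one of the following holds:*

1. *the iterates are unbounded;*
2. *the smallest singular value of $J_k$ is not bounded away from zero;*
3. *$\inf_k\tau_k>0$, $c_k\to0$ and $\min_y\|g_k+J_k^Ty\|\to0$.*

*Proof.* Apply Theorem 4.5 to each of the countably many sets $\{x:\|x\|\le j,\ \sigma_{\min}(J(x))\ge1/j\}$ that contain $x_0$. If the first two alternatives fail, one of these sets is never left. ∎

### 4.4 Sample Complexity

We now count all iterations and all samples, including rejected ones. For the doubling rule we use two known inequalities.

- **Fuk–Nagaev** [16, Theorem 3.1]. If the vectors $z_i$ are i.i.d. and centered, with variance at most $\sigma^2$, then for $q>2$ and $t>0$,
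$$
\mathbb P\Big(\Big\|\sum_{i\le N}z_i\Big\|\ge2\sigma\sqrt N+t\Big)\le e^{-t^2/(3N\sigma^2)}+C_qN\,\mathbb E\|z_1\|^q\,t^{-q}.
$$
- **von Bahr–Esseen** [2]. For independent centered real $X_i$ and $p\in[1,2]$, $\mathbb E|\sum_iX_i|^p\le2\sum_i\mathbb E|X_i|^p$.

**Theorem 4.8.** *Run Algorithm 1 with either step and $\theta\Lambda<1$, and fix $\delta\in(0,1)$. Each statement below holds with probability at least $1-\delta$, with constants that may depend on $\delta$.*

*(a) With the credit rule, $T_\epsilon=\mathcal O(\epsilon^{-2})$ and $W_\epsilon=\mathcal O(\epsilon^{-4})$.*

*(b) With the doubling rule, if $\sup_{x\in\mathcal X}\mathbb E\|z(x,\xi)\|^q<\infty$ for some $q\in[2,4]$, then $T_\epsilon=\mathcal O(\epsilon^{-2})$ and*
$$
W_\epsilon=\mathcal O\big(\epsilon^{-4}\log(1/\epsilon)+\epsilon^{-3q/(q-1)}\big).
$$

*Proof.* Let $Z_*=\bar Z\sqrt{2/\delta}$ and $T'=T_\epsilon\wedge\inf\{k:Z_k>Z_*\}$. By Theorem 4.5 and Markov's inequality, $T'=T_\epsilon$ with probability at least $1-\delta/2$. By (S2), the number of steps accepted before $T'$ is at most
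$$
K=1+\lceil\kappa(A+Z_*)^2\epsilon^{-2}\rceil .
$$
Put
$$
a=\epsilon^2\min\Big\{\frac14,\ \frac{\theta^2}{\kappa(1+Z_*)}\Big\},\qquad Y_k=\|e_k\|^2+s_k^2 .
$$
For $k<T'$ we have $\mathbb E_kY_k\le2\sigma^2/N_k$, and by (S3),
$$
Y_k\le a\ \Longrightarrow\ \theta^2\Delta_k\ge a\ \text{ and }\ I_k=1. \tag{4.8}
$$

*(a)* We charge rejections to the growth of the logarithm of the credit. Let $N_*=48\sigma^2/a$, $U_k=a+B_k$ and $\psi_k=\log(U_k/a)\ge0$. Consider $k<T'$ with $N_k\ge N_*$, so that $\mathbb E_kY_k\le a/24$.

With conditional probability at least $11/12$ we have $Y_k\le a/2$. In that case $U_{k+1}\ge U_k+a/2$, and so $\psi_{k+1}-\psi_k\ge a/(3U_k)$. In every case $U_{k+1}\ge\max\{U_k-s_k^2,\,U_k/2\}$, and so $\psi_{k+1}-\psi_k\ge-2s_k^2/U_k$. Therefore
$$
\mathbb E_k[\psi_{k+1}-\psi_k]\ge\Big(\frac{11}{36}-\frac1{12}\Big)\frac a{U_k}=\frac{2a}{9U_k}.
$$
A rejection requires $Y_k>\max\{a,B_k/2\}\ge U_k/3$. By Markov's inequality,
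$$
\mathbb P_k(I_k=0)\le\frac a{8U_k}\le\mathbb E_k[\psi_{k+1}-\psi_k].
$$

The iterations under consideration are consecutive, because $N_k$ is nondecreasing. Sum over them up to a finite horizon, use $B_k\le\theta^2D_k^2$, (S1) and Jensen's inequality, and let the horizon grow. The expected number of rejections among them is at most
$$
\ell=\log\big(1+\theta^2(A+\Lambda\bar Z)^2/a\big)=\mathcal O(\log(1/\epsilon)).
$$
At most $\sqrt{N_*}$ rejections occur while $N_k<N_*$. So, with probability at least $1-\delta$, there are at most $R=\sqrt{N_*}+2\ell/\delta=\mathcal O(1/\epsilon)$ rejections before $T_\epsilon$, and
$$
T_\epsilon\le K+R,\qquad W_\epsilon\le(K+R)(R+2)^2. \tag{4.9}
$$

*(b)* For $k<T'$ and $N=N_k\ge100\sigma^2/a$, we claim that
$$
\mathbb P_k(Y_k>a)\le e^{-Na/C}+CN^{1-q}a^{-q/2}. \tag{4.10}
$$
For $q=2$ this is Markov's inequality. For $q>2$, the Fuk–Nagaev inequality with $t=N\sqrt a/2$ bounds $\mathbb P_k(\|e_k\|^2>a/2)$. Writing $z_i=z(x_k,\xi_i)$, we also have $s_k^2\le2N^{-2}\sum_i\|z_i\|^2$. So $s_k^2>a/2$ forces $\sum_i(\|z_i\|^2-v(x_k))>N^2a/8$. The von Bahr–Esseen inequality with $p=q/2$ bounds the probability of this by $CN(N^2a)^{-q/2}$. This proves (4.10).

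There is therefore a threshold
$$
N_*=\mathcal O\big(\epsilon^{-2}\log(1/\epsilon)+\epsilon^{-(q+2)/(q-1)}\big),\qquad N_*\ge N_0,
$$
such that $\mathbb P_k(I_k=0)\le\delta/(2K+2)$ whenever $k<T'$ and $N_k\ge N_*$. With probability at least $1-\delta/2$, none of the first $K+1$ such iterations is rejected. At most $K$ steps are accepted before $T'$, so in that case no such iteration is rejected at all. Hence $N_k\le2N_*$ for all $k<T'$. It follows that $T'\le K+\log_2(2N_*)$, and at most $2N_*(K+1)$ samples are used. ∎

**Remark 4.9.** We compare these results with earlier work.

- **Optimality.** For the proximal gradient step, take $\alpha=1/L$, $\theta=1/4$ and a fixed $\delta$. Lemma 4.3 allows $a=\theta^2\epsilon^2/4$. With $\bar K=2+(L\Phi_0+\sigma^2)\epsilon^{-2}$, (4.9) becomes
$$
W_\epsilon=\mathcal O\big(\bar K(\sigma^2\epsilon^{-2}+\log^2\bar K)\big),
$$
with a constant depending only on $\delta$. When $\sigma^2\le L\Phi_0$, the leading term matches the lower bound $\Omega(L\Phi_0\sigma^2\epsilon^{-4})$ of [1] for all methods using unbiased gradients with bounded variance.
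- **Comparison to [5].** That analysis assumes a norm condition, a bound on the error of the linear solve, and a relative accuracy condition that controls the merit parameter (Conditions 4.1, 4.2 and 4.4 there). We use none of them. Its sample bound is for prescribed sample sizes and has an exponent strictly above $4$.
- **Comparison to [6, 13].** These works study the merit parameter without adaptive sampling. They rely on bounded or light-tailed noise, or condition on the behavior of the parameter. For the doubling and credit rules, Theorem 4.5 needs only a variance bound.
- **Comparison to [4, 18, 20].** The order $\epsilon^{-4}$ is already attained by other SQP methods [4, 20], in [4] together with $\mathcal O(\epsilon^{-2})$ linear solves. In the unconstrained case it is attained without knowledge of $\sigma$ in [18]. What is new here is that a test on sample statistics is enough to attain it.

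### 4.5 Faster Rates for the Gradient Method

The original purpose of the norm condition was to obtain fast rates on well-behaved problems [9]. The practical rules do this too, with no change to the algorithm. Here $h=0$, $\mathcal X=\mathbb R^n$ and $\Phi_k=f_k-\inf f$. We say that $f$ is PL (Polyak–Łojasiewicz) if $\|\nabla f\|^2\ge2\mu(f-\inf f)$ for some $\mu>0$. Strongly convex functions are PL.

**Theorem 4.10.** *(a) Use the standard rule with $\vartheta^2<1-\alpha L/2$. Then $\sum_k\mathbb E\|g_k\|^2<\infty$. If $f$ is convex and has a minimizer, then $\sum_k\mathbb E\Phi_k<\infty$. If $f$ is PL and $\inf_xv(x)>0$, then $\mathbb E\Phi_k\to0$ at a linear rate.*

*(b) Use the doubling rule with $\theta\Lambda<1$, and fix $\delta\in(0,1)$. If $f$ is PL, then with probability at least $1-\delta$ an iterate with $\Phi_k\le\epsilon$ is reached within $\mathcal O(\epsilon^{-1}\log^2(1/\epsilon))$ samples.*

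*Proof.* *(a)* Let $w_k=v(x_k)/N_k$, so that $\mathbb E_k\Delta_k=\|g_k\|^2+w_k$. Smoothness gives
$$
\mathbb E_k\Phi_{k+1}\le\Phi_k-\alpha\|g_k\|^2+\tfrac12\alpha^2L(\|g_k\|^2+w_k).
$$
Add $\alpha$ times (4.3). With $\Psi_k=\Phi_k+2\alpha b^2/N_k$,
$$
\mathbb E_k\Psi_{k+1}\le\Psi_k-\alpha\big(1-\tfrac12\alpha L-\vartheta^2\big)(\|g_k\|^2+w_k). \tag{4.11}
$$
Thus $\sum_k\mathbb E\|g_k\|^2\le\sum_k\mathbb E\|\bar g_k\|^2<\infty$. In the convex case, sum the inequalities
$$
2\alpha\Phi_k\le\|x_k-x_*\|^2-\mathbb E_k\|x_{k+1}-x_*\|^2+\alpha^2\mathbb E_k\|\bar g_k\|^2 .
$$
In the PL case, $\|g_k\|^2+w_k\ge\Psi_k/C$, so (4.11) is a contraction.

*(b)* Let $p_k=\mathbb P_k(I_k=0)$, $G=(\mathbb E_k[I_k\|\bar g_k\|^2])^{1/2}$ and $\beta=\frac92\sigma\sqrt{p_k/N_k}$. By (4.2), $(\mathbb E_k[I_k\|e_k\|^2])^{1/2}\le\theta G+\beta$. Hence (4.4) and the triangle inequality give
$$
\mathbb E_k\Phi_{k+1}\le\Phi_k-\alpha(\Lambda^{-1}-\theta)G^2+\alpha G\beta,\qquad \sqrt{1-p_k}\,\|g_k\|\le2G+\beta .
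$$
By Young's inequality and the PL property,
$$
\mathbb E_k\Phi_{k+1}\le\Phi_k-(1-p_k)\Phi_k/C+Cp_k/N_k .
$$
By (3.6), it follows that $\mathbb E\Phi_S\le\Phi_0+C$ for every bounded stopping time $S$.

Put $\psi_k=\log(1+\Phi_k/\epsilon)$ and $\ell=\log(1/\epsilon)$. While $\Phi_k>\epsilon$, concavity of the logarithm gives
$$
\mathbb E_k\psi_{k+1}\le\psi_k-(1-p_k)/C+Cp_k/(\epsilon N_k).
$$
Let $K_N$ count the iterations with sample size $N$ before the target is reached. They are consecutive and include at most one rejection. Summing over them gives
$$
\mathbb EK_N\le C\big(\ell+1/(\epsilon N)\big).
$$
The test passes if $\|e_k\|^2+s_k^2\le\theta^2\|g_k\|^2/4$. So $p_k\le C/(\epsilon N_k)$ while $\Phi_k>\epsilon$.

Let $N_*$ be the first size $2^jN_0$ above $C'\ell/\epsilon$. For $C'$ large, the probability of a rejection at size $N_*$ before the target is at most $C\,\mathbb EK_{N_*}/(\epsilon N_*)\le\delta/2$. The expected work at sizes up to $N_*$ is $\sum_{N\le N_*}N\,\mathbb EK_N=\mathcal O(\ell^2/\epsilon)$. Markov's inequality completes the proof. ∎

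**Remark 4.11.** Two common variants of the standard rule are also covered.

- **Enlarging the current sample.** In [9], a failed sample is enlarged to size $N_{k+1}$ at $x_k$ before the step is taken. The error $e_k^+$ of the enlarged sample satisfies $\mathbb E_k\|e_k^+\|^2\le w_k+\sigma^2\mathbb E_k[1/N_k-1/N_{k+1}]$. For $\alpha\le1/L$, we have $\Phi_{k+1}\le\Phi_k-\frac\alpha2\|g_k\|^2+\frac\alpha2\|e_k^+\|^2$. Adding $\alpha$ times (4.3) gives (4.11) with coefficient $\alpha(\frac12-\vartheta^2)$ and $\Psi_k=\Phi_k+\alpha(2b^2+\sigma^2/2)/N_k$. So the summability of $\mathbb E\|g_k\|^2$ and the linear rate hold when $\vartheta^2<\frac12$.
- **Sampling without replacement.** For a sum of $\bar N$ terms with $N_k$ capped at $\bar N$, we have $\mathbb E_k\|e_k\|^2=(1/N_k-1/\bar N)\mathbb E_kV_k$ and $V_k(1/N_{k+1}-1/\bar N)\le\theta^2\Delta_k$. With bounded noise, (4.3) follows as before, and so does Theorem 4.5.

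## 5 Limits of the Practical Test

All examples in this section use the gradient method, so $h=0$. The first shows that Assumption 2.4 cannot be dropped for the standard rule, even if the noise is uniformly sub-Gaussian.

**Proposition 5.1.** *Let $f(x)=\frac12\|x\|^2$ on $\mathbb R^2$, $x_0=(0,1)$, $\alpha\in(0,1)$, $\theta>0$ and $N_0\ge2$. There are smooth functions $F(\cdot,\xi)$, with $\mathbb E\exp(\|z(x,\xi)\|^2)\le2$ on a set containing all iterates, for which the standard rule gives $\limsup_k\|\nabla f(x_k)\|=\infty$ almost surely.*

*Proof.* Write $x=(u,t)$. Choose smooth functions $\varphi_k$ with disjoint supports such that $\varphi_k=1$ near $(1-\alpha)^k$. Let $\xi$ be uniform on $[-1,1]\setminus\{0\}$. We divide the indices $k$ into consecutive blocks $j=1,2,\dots$ and set
$$
F(x,\xi)=f(x)+u\sum_k\varphi_k(t)\zeta_k(\xi),\qquad \zeta_k(\xi)=M_j\operatorname{sign}(\xi)\mathbf 1\{|\xi|\le p_j\}\ \text{ for $k$ in block $j$}.
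$$
Here $p_j=e^{-M_j^2}$, and block $j$ has length $\lceil j/p_j\rceil$. The iterate $x_k$ lies on the line $t=(1-\alpha)^k$. On that line the noise is $(\zeta_k(\xi),0)$, which satisfies the stated moment bound.

We choose $M_j$ inductively. Before block $j$, we have $V_k\le2\max_{i<j}M_i^2$ and $\Delta_k\ge(1-\alpha)^{2k}$. So the sample size at the start of block $j$ has a deterministic bound $\bar N_j$. Let $M_j=j\bar N_j$. Then $p_j\to0$, and the sum defining $F$ is finite for each $\xi$.

Within block $j$, the sample size stays fixed until the first nonzero noise is drawn. The probability that none is drawn is at most $e^{-j}$. The probability that the first such batch contains a second nonzero noise is at most $\bar N_jp_j\le M_je^{-M_j^2}$. Both bounds are summable. By the Borel–Cantelli lemma, every sufficiently late block $j$ contains an iteration with $\|e_k\|=M_j/N_k\ge j$. Since $x_{k+1}=(1-\alpha)x_k-\alpha e_k$, the iterates are unbounded. ∎

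With bounded noise, Theorem 4.5 allows every $\theta<1$ if $\alpha$ is small. The ideal condition (1.1) allows every $\theta>0$ if $\alpha$ is small. The practical test does not.

**Proposition 5.2.** *For every $\theta>1$ and $N_0\ge2$, there is a smooth convex problem with bounded noise on which (1.2) never fails and $\nabla f(x_k)\not\to0$, for every $\alpha>0$.*

*Proof.* Let $f(x)=\gamma\sqrt{1+\|x\|^2}$ and $F(x,\xi)=f(x)+\xi^Tx$. Take $\xi$ uniform on the $n+1$ unit vectors of a centered regular simplex, whose pairwise inner products are $-1/n$. Every sample of size $N=N_0$ satisfies
$$
\|e_k\|^2\ge\frac1N-\frac1n,\qquad s_k^2=\frac{1-\|e_k\|^2}{N-1}\le\frac1N+\frac1n,\qquad\|\bar g_k\|\ge\|e_k\|-\gamma .
$$
For large $n$ and small $\gamma$, the test always passes and $\|\bar g_k\|$ is bounded away from zero. So $x_k\not\to0$, and hence $\nabla f(x_k)\not\to0$. ∎

The last example shows that the exponent in Theorem 4.8(b) is exact.

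**Proposition 5.3.** *Let $q\in(2,4)$, and let $\xi$ be symmetric with $\mathbb P(|\xi|>t)=t^{-q}$ for $t\ge1$. For all small $\epsilon$, there is a convex $f$ on $\mathbb R$, with $L=1$ and $\Phi_0\le3$, such that the doubling rule with $\theta\Lambda<1$, applied to $F(x,\xi)=f(x)+\xi x$, has $W_\epsilon\ge\epsilon^{-3q/(q-1)}/C$ with probability at least $\frac12$.*

*Proof.* Let $f'(x)$ be the projection of $x$ onto $[-2\epsilon,2\epsilon]$, and let $x_0=1/\epsilon+2\epsilon$. Put $K=\lfloor\gamma_1\epsilon^{-2}\rfloor$. For $k\le K$,
$$
|x_k-x_0|\le\alpha\big(2\epsilon K+\sqrt K\,Z_\infty\big).
$$
By Theorem 4.5, $\|Z_\infty\|_{L^2}\le C$. So for small $\gamma_1$, with probability at least $\frac34$, this distance is at most $1/\epsilon$ and $T_\epsilon>K$.

We next bound the rejection probability at size $N$ from below. Let $\sigma^2=\mathbb E\xi^2$, $r=2\epsilon+2\sigma/\sqrt{N-1}$ and $t=C'(N\epsilon+\sqrt N)$, with $C'$ large. Let $\bar g^{(i)}$ be the sample gradient with the $i$th sample left out. Consider the disjoint events
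$$
\mathcal E_i=\big\{|\xi_i|>t,\ \max_{j\ne i}|\xi_j|\le t,\ |\bar g^{(i)}|\le r\big\}.
$$
Independence and Chebyshev's inequality give $\mathbb P_k(\mathcal E_i)\ge t^{-q}/2$. On $\mathcal E_i$, we have $|\bar g_k|\ge(t-2\epsilon)/N-r>r/(1-\theta)$.

With $d=\bar g_k-\bar g^{(i)}$, the $i$th sample contributes $(N-1)^2d^2$ to the sum of squared deviations, and the others contribute at least $(N-1)d^2$. Hence $s_k\ge|d|\ge|\bar g_k|-r>\theta|\bar g_k|$ on $\mathcal E_i$. The rejection probability is therefore at least $Nt^{-q}/2$.

For $N'\ge\epsilon^{-2}$, the expected number of iterations with sample size at most $N'$ is thus at most
$$
C\sum_{N=2^jN_0\le N'}\big(N^{q-1}\epsilon^q+N^{q/2-1}\big)\le C(N')^{q-1}\epsilon^q .
$$
Take $N'=\gamma_2\epsilon^{-(q+2)/(q-1)}$, which exceeds $\epsilon^{-2}$ for small $\epsilon$ because $q<4$. For small $\gamma_2$, the bound is at most $K/8$. With probability at least $\frac34$, at least half of the first $K$ iterations then use more than $N'$ samples. Hence $W_\epsilon\ge KN'/2$ with probability at least $\frac12$. ∎

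This noise has all moments of order below $q$. So, for every $q_0\in[2,4)$, the exponent $3q_0/(q_0-1)$ cannot be lowered over noise with a bounded $q_0$th moment. In particular, under bounded variance alone, the doubling rule has exponent $6$ and the credit rule has exponent $4$.

## 6 Final Remarks

The practical norm test does not enforce the norm condition at any given iteration, but it does enforce it in sum. This is enough to recover the deterministic iteration complexity of gradient, proximal gradient and inexact SQP methods, and to control the SQP merit parameter. With the credit rule, it also gives the optimal sample complexity. Lemma 4.2 does not depend on the step, so Theorems 4.5 and 4.8 apply to any method that satisfies (S1)–(S3).

Several questions remain open. We assume known Lipschitz constants and do not treat line searches on sampled function values. The range of $\theta$ for SQP is conservative, and it excludes the value $\theta^2=0.99$ used in the experiments of [5]. The constants in Theorem 4.8 grow polynomially in $1/\delta$. Finally, we give no sample bound for the uncapped standard rule, since one accidentally small $\Delta_k$ can make $N_{k+1}$ arbitrarily large.
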